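\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[plain]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Leb}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}

\title{\large\bfseries A SHORT PROOF OF THE OLLIVIER--RICCI EXPANSION\\ FOR CAUSAL DIAMONDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Barton, Borza and R\"ohrig that expresses timelike Ricci curvature through the transport distance between two nearby causal diamonds. The hypotheses and the remainder are unchanged. In Fermi coordinates, the almost optimal map is a translation and the almost optimal potential is a cubic polynomial. The diamonds are compared by a linear contraction, so their boundaries never have to be computed.
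\end{abstract}

\noindent\textbf{\textit{MSC (2020)---}} 53C50, 49Q22, 83C27

{\small\tableofcontents}

\section{Introduction}

Ricci curvature can be measured by moving mass. On a Riemannian manifold, the cost of transporting a small ball onto a neighbouring one differs from the distance between their centres by a term proportional to the Ricci tensor. Ollivier \cite{Oll09} made this the basis of a notion of curvature for metric spaces, and Arnaudon, Li and Petko \cite{ALP25} gave a detailed proof of the expansion, allowing also for weights.

In a spacetime, the role of balls can be played by causal diamonds, which have the advantage of making sense in a causal set. Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n$, and let $c(t)=\exp_x(tv)$ be a future-directed timelike geodesic of unit speed. For $0<2\epsilon<\delta$, put $y\coloneqq c(\delta)$, and let $\mu_x$ and $\mu_y$ be the normalised volume measures on
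\[
  D_x\coloneqq J\bigl(c(0),c(2\epsilon)\bigr)
  \qquad\text{and}\qquad
  D_y\coloneqq J\bigl(c(\delta),c(\delta+2\epsilon)\bigr).
\]
Barton, Borza and R\"ohrig \cite[Theorem 4.15]{BBR26} showed that the Lorentz--Wasserstein distance between these measures is
\begin{equation}\label{eq:main}
  \ell_1(\mu_x,\mu_y)=\delta\left(1+\frac{\epsilon^2}{2}\,\frac{n}{(n+1)(n+2)}\,\Ric(v,v)+O(\epsilon^3+\epsilon^2\delta)\right)
\end{equation}
as $\epsilon,\delta\to0$, and modelled their curvature for causal sets on this formula. The aim of this note is to prove \eqref{eq:main} by elementary means; see Theorem~\ref{thm:main}.

The difficulty is that the exponential map does not send flat diamonds to curved ones. In \cite{BBR26}, it is corrected ray by ray using exit times, which are expanded by means of the implicit function theorem and a Taylor formula for the energy between two points. The argument continues with Jacobian estimates for the corrected maps, a second variation computation for the time-separation from a hypersurface, and the existence and representation of optimal Kantorovich potentials. We know of no other proof of \eqref{eq:main}. Braun and Li \cite{BL26} independently study the analogous problem for spacelike slices and thin tubes, in the regime $\epsilon=o(\delta^{5/2})$, using Fermi coordinates and Moser flows; their theorems do not cover diamonds.

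Two observations, both made in Fermi coordinates $(t,z)$ along $c$, replace these constructions. First, if two metrics differ by at most $\theta$, then the contraction $(t,z)\mapsto(t,(1-20\theta)z)$ sends the causal curves of either metric to causal curves of both. Their diamonds therefore agree up to a fraction $O(\theta)$ of their volume. This one estimate compares $D_x$ both with $D_y$ and with a flat diamond. Second, an explicit cubic polynomial bounds the time-separation from above, as one sees by completing a square. The only curvature computation left is the classical expansion of the coefficient $g_{00}$.

The general scheme, in which an approximate transport map is matched with a test function, is Ollivier's \cite[Section 8]{Oll09}, as is the use of coordinates adapted to the geodesic. From \cite{BBR26} we keep the observation that the cost varies by only $O(\epsilon)$ on $D_x\times D_y$, so that misplacing a mass $O(\epsilon^2\delta)$ is harmless. Our polynomial is suggested by the expansion of the potential used there, with one term added to make the required inequality exact. Estimating diamonds by inclusions is also a familiar device: see \cite{MS22} for comparison with flat cones, and \cite[Lemma 2.2]{Mad26} for stability under a displacement of the tips. No result of these papers is used in the proof.

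Section~\ref{sec:prelim} fixes the conventions and recalls Fermi coordinates, with proofs. The two observations are established in Sections~\ref{sec:diamonds} and~\ref{sec:tau}, and combined in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lorentzian geometry and optimal transport}

Throughout, $(M,g)$ is a smooth globally hyperbolic spacetime of dimension $n\geq2$ and signature $(-+\cdots+)$. We write $\langle\cdot,\cdot\rangle$ for $g$ and use the conventions
\[
  R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},
  \qquad
  \Ric(X,Y)=\operatorname{tr}\bigl(Z\mapsto R(Z,X)Y\bigr).
\]
Causal curves are piecewise smooth and future-directed. We write $p\leq q$ if $p=q$ or some causal curve runs from $p$ to $q$. The time-separation $\tau(p,q)$ is the supremum of the lengths $\int\sqrt{-g(\dot\gamma,\dot\gamma)}$ of such curves, and $J(p,q)\coloneqq\{r: p\leq r\leq q\}$.

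We need three standard consequences of global hyperbolicity \cite[Chapter 14]{ONe83}. The diamonds $J(p,q)$ are compact, the function $\tau$ is continuous, and $M$ is \emph{strongly causal}: every neighbourhood $U$ of a point contains a neighbourhood $V$ of that point such that all causal curves with endpoints in $V$ lie in $U$.

For compactly supported probability measures $\mu,\mu'$ on $M$, the $1$-Lorentz--Wasserstein distance is
\[
  \ell_1(\mu,\mu')\coloneqq\sup_\pi\int\tau(p,q)\diff\pi(p,q),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\mu'$ that are concentrated on $\{p\leq q\}$. Nothing beyond this definition is required. The total variation norm of a signed measure is denoted by $\|\cdot\|$; for a measure with a density, it is the $L^1$ norm of the density.

We fix $x\in M$ and a future-directed unit timelike vector $v$ at $x$, and keep the notation of the introduction. We always assume that $0<2\epsilon<\delta$ and that $\delta$ is sufficiently small. The threshold for $\delta$ and all implied constants depend only on $(M,g)$, $x$ and $v$.

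\subsection{Fermi coordinates}

Let $e_1(t),\dots,e_{n-1}(t)$ be a parallel orthonormal frame of $\dot c(t)^\perp$, and set $Z_t\coloneqq\sum_i z^ie_i(t)$ for $z\in\mathbb R^{n-1}$. The map $(t,z)\mapsto\exp_{c(t)}(Z_t)$ has invertible differential at the origin, so it defines coordinates near $x$, in which $c(t)=(t,0)$. We identify points, vectors and metrics with their coordinate expressions. We write $|\cdot|$ for the Euclidean norm and for the associated operator norm on bilinear forms, $\Leb$ for Lebesgue measure, and $\eta\coloneqq-\mathrm dt^2+|\mathrm dz|^2$. Curvature enters through the quadratic form
\[
  Q(z)\coloneqq\langle R(v,Z_0)Z_0,v\rangle,
  \qquad\text{whose trace is}\qquad
  \operatorname{tr}Q=\Ric(v,v).
\]
The following estimates are classical \cite{MM63}.

\begin{proposition}\label{prop:fermi}
Near the origin, we have
\begin{gather}
  g-\eta=O(|z|^2),\qquad \partial_tg=O(|z|^2),\qquad \partial_zg=O(|z|),\label{eq:fermi}\\
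  g_{00}=-1-Q(z)+O\bigl((|t|+|z|)\,|z|^2\bigr).\label{eq:g00}
\end{gather}
\end{proposition}

\begin{proof}
Along $c$, the coordinate frame is $\dot c,e_1,\dots,e_{n-1}$. It is orthonormal and parallel, so $g=\eta$ and $\Gamma^\alpha_{0\beta}=0$ on $c$. The lines $s\mapsto(t,sz)$ are geodesics, so also $\Gamma^\alpha_{ij}=0$ on $c$ for $i,j\geq1$. Hence $g(t,0)=\eta$ and $\partial_zg(t,0)=0$ for all $t$. Taylor's formula in $z$, applied to $g$, $\partial_tg$ and $\partial_zg$, gives \eqref{eq:fermi}.

The restriction $Y(s)$ of $\partial_t$ to the geodesic $s\mapsto(t,sz)$ is a Jacobi field, with $Y(0)=\dot c(t)$ and $D_sY(0)=0$. Since $g_{00}(t,sz)=\langle Y(s),Y(s)\rangle$, the Jacobi equation yields
\[
  \frac12\frac{\mathrm d^2}{\mathrm ds^2}\Big|_{s=0}g_{00}(t,sz)
  =-\langle R(\dot c,Z_t)Z_t,\dot c\rangle=-Q(z)+O(|t||z|^2),
\]
and \eqref{eq:g00} follows.
\end{proof}

We restrict the chart to a cylinder $U$ about the origin on which these estimates hold and $|g-\eta|\leq\frac1{10}$. Let $h$ be any symmetric bilinear form with $|h-\eta|\leq\frac1{10}$. If $X=(a,w)\neq0$ and $h(X,X)\leq0$, then $9|w|^2\leq11a^2$. Thus $a\neq0$, and after rescaling to $X=(1,w)$ we have
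\begin{equation}\label{eq:cone}
  |w|\leq2,\qquad h(X,\partial_t)\leq-\tfrac12,\qquad h(\partial_t,\partial_t)\leq-\tfrac12.
\end{equation}
In particular, every causal curve in $U$ can be parametrised as a graph $t\mapsto(t,z(t))$ with $|\dot z|\leq2$. By strong causality, a causal curve from $c(a)$ to $c(b)$ lies in $U$ when $a<b$ are small. Along it $|z|\leq2\min\{t-a,b-t\}$, and therefore
\begin{equation}\label{eq:box}
  J\bigl(c(a),c(b)\bigr)\subseteq[a,b]\times\{|z|\leq b-a\}.
\end{equation}

\section{Transport between nearby causal diamonds}

\subsection{Comparison of diamonds in total variation}\label{sec:diamonds}

Consider the cylinder and the time translation
\[
  B\coloneqq[0,2\epsilon]\times\{|z|\leq2\epsilon\},\qquad T(t,z)\coloneqq(t+\delta,z).
\]
By \eqref{eq:box}, we have $D_x\subseteq B$ and $D_y\subseteq T(B)$. We shall work with the three metrics $\eta$, $g$ and $T^*g$ on $B$. By \eqref{eq:fermi}, their $z$-derivatives are $O(\epsilon)$, and
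\begin{equation}\label{eq:close}
  \sup_B|g-\eta|=O(\epsilon^2),\qquad \sup_B|T^*g-g|=O(\epsilon^2\delta).
\end{equation}
If $h$ is one of these metrics, let $D_h$ be the union of the $h$-causal graphs in $B$ from $(0,0)$ to $(2\epsilon,0)$. Thus
\[
  D_\eta=\{|z|\leq t\leq2\epsilon-|z|\},\qquad D_g=D_x,\qquad D_{T^*g}=T^{-1}(D_y).
\]
These sets are compact and have non-empty interior. Let $\mu_h$ be the normalised $h$-volume measure on $D_h$, so that $\mu_g=\mu_x$ and $T_\sharp\mu_{T^*g}=\mu_y$.

\begin{proposition}\label{prop:tv}
Let $h,k\in\{\eta,g,T^*g\}$ and $\theta\coloneqq\sup_B|h-k|$. Then $\|\mu_h-\mu_k\|=O(\theta)$.
\end{proposition}

\begin{proof}
Since $\theta=O(\epsilon^2)$, we may assume that $\lambda\coloneqq1-20\theta\geq\frac12$. The linear map $A(t,z)\coloneqq(t,\lambda z)$ sends $B$ into itself and fixes $(0,0)$ and $(2\epsilon,0)$. We claim that
\begin{equation}\label{eq:inclusion}
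  A(D_h)\subseteq D_h\cap D_k.
\end{equation}
Let $X=(1,w)$ be $h$-causal at $p\in B$. As $AX=\lambda X+(1-\lambda)\partial_t$, we obtain from \eqref{eq:cone} that
\[
  h_p(AX,AX)\leq-\lambda(1-\lambda)-\tfrac12(1-\lambda)^2\leq-\tfrac12(1-\lambda)=-10\theta.
\]
Let $h'$ be either $h$ or $k$. Since $|Ap-p|=O(\epsilon\theta)$ and $\partial_zh'=O(\epsilon)$, we have
\[
  |h'_{Ap}-h_p|\leq|h'_{Ap}-h'_p|+|h'_p-h_p|\leq O(\epsilon^2\theta)+\theta\leq2\theta.
\]
Together with $|AX|^2\leq5$, this gives $h'_{Ap}(AX,AX)\leq-10\theta+10\theta=0$. Hence $A$ maps $h$-causal graphs to graphs that are causal for both $h$ and $k$, which proves \eqref{eq:inclusion}.

The same holds with $h$ and $k$ interchanged. Since $\det A=\lambda^{n-1}$, it follows that
\[
  \Leb(D_h\cap D_k)\geq\lambda^{n-1}\max\{\Leb(D_h),\Leb(D_k)\},
\]
so the symmetric difference of $D_h$ and $D_k$ has measure $O(\theta)\Leb(D_h)$. The functions $\sqrt{|\det h|}$ and $\sqrt{|\det k|}$ are $1+O(\epsilon^2)$ and differ by $O(\theta)$. The unnormalised volume measures $\sigma_h$ on $D_h$ and $\sigma_k$ on $D_k$ therefore satisfy $\|\sigma_h-\sigma_k\|=O(\theta)\|\sigma_h\|$, and
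\[
  \|\mu_h-\mu_k\|
  =\left\|\frac{\sigma_h}{\|\sigma_h\|}-\frac{\sigma_k}{\|\sigma_k\|}\right\|
  \leq\frac{2\|\sigma_h-\sigma_k\|}{\|\sigma_h\|}=O(\theta).\qedhere
\]
\end{proof}

\subsection{A polynomial bound on the time-separation}\label{sec:tau}

Because $2\epsilon<\delta$, all points $p\in D_x$ and $q\in D_y$ satisfy $p\leq c(2\epsilon)\leq c(\delta)\leq q$. Joining them through this segment of $c$ shows that
\begin{equation}\label{eq:crude}
  p\leq q\qquad\text{and}\qquad\tau(p,q)\geq\delta-2\epsilon.
\end{equation}
The next proposition supplies an upper bound.

\begin{proposition}\label{prop:steep}
There is a constant $K$, independent of $\epsilon$ and $\delta$, such that
\[
  u(t,z)\coloneqq t\left(1+\tfrac12Q(z)+K\delta|z|^2\right)
\]
satisfies $\tau(p,q)\leq u(q)-u(p)$ for all $p\in D_x$ and $q\in D_y$.
\end{proposition}

\begin{proof}
A causal curve from $p$ to $q$ lies in $J(c(0),c(\delta+2\epsilon))$. By \eqref{eq:box}, it is a graph along which $0\leq t\leq2\delta$ and $|z|\leq2\delta$. Let $X=(1,w)$ be its velocity. Since $|w|\leq2$, Proposition~\ref{prop:fermi} gives
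\[
  -g(X,X)=1+Q(z)-|w|^2+O\bigl(\delta|z|^2+\delta|z||w|\bigr).
\]
We apply the inequality $\sqrt a\leq\frac12(1+a)$ to this expression, and we differentiate $u$. Provided that $0\leq K\delta\leq1$, we find
\begin{align*}
  \sqrt{-g(X,X)}&\leq1+\tfrac12Q(z)-\tfrac12|w|^2+C\delta|z|^2+C\delta|z||w|,\\
  \mathrm du(X)&\geq1+\tfrac12Q(z)+K\delta|z|^2-C\delta|z||w|,
\end{align*}
with a constant $C$ that does not depend on $K$. Choose $K\coloneqq C+1$, and take $\delta$ so small that $K\delta\leq1$ and $2C^2\delta\leq1$. Then
\[
  \mathrm du(X)-\sqrt{-g(X,X)}
  \geq\delta|z|^2-2C\delta|z||w|+\tfrac12|w|^2
  \geq\tfrac12\bigl(|w|-2C\delta|z|\bigr)^2\geq0.
\]
Integrating along the curve, we see that its length is at most $u(q)-u(p)$.
\end{proof}

This bound is almost attained when $q$ is the translate of $p$.

\begin{proposition}\label{prop:cost}
Let $f(p,q)$ be either $\tau(p,q)$ or $u(q)-u(p)$. Uniformly for $p=(t,z)\in D_x$ and $q\in D_y$, we have $f(p,q)=\delta+O(\epsilon)$, and
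\[
  f(p,q)=\delta+\tfrac{\delta}{2}\,Q(z)+O(\epsilon^2\delta^2)\qquad\text{if }q=T(p).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:steep}, it suffices to bound $\tau(p,q)$ from below and $u(q)-u(p)$ from above. On $B\cup T(B)$ we have $u=t+O(\epsilon^2\delta)$, so $u(q)-u(p)\leq\delta+O(\epsilon)$. With \eqref{eq:crude}, this proves the first estimate.

If $q=T(p)$, then the timelike segment $s\mapsto(t+s,z)$ joins $p$ to $q$, and \eqref{eq:g00} gives
\[
  \tau(p,q)\geq\int_0^\delta\sqrt{-g_{00}(t+s,z)}\diff s=\delta+\tfrac\delta2\,Q(z)+O(\epsilon^2\delta^2).
\]
On the other hand, $u(q)-u(p)=\delta+\frac\delta2Q(z)+K\delta^2|z|^2$, and $|z|\leq2\epsilon$.
\end{proof}

\subsection{Expansion of the Lorentz--Wasserstein distance}\label{sec:final}

We can now prove \eqref{eq:main}. That formula presupposes that $v$ has unit length, as does its proof in \cite{BBR26}. We state it for every timelike vector by including the factor $|v|_g\coloneqq\sqrt{-g(v,v)}$.

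\begin{theorem}\label{thm:main}
Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n$, let $v$ be a future-directed timelike vector at $x\in M$, and set $c(t)\coloneqq\exp_x(tv)$. For $0<2\epsilon<\delta$, let $\mu_x$ and $\mu_y$ be the normalised volume measures on $J(c(0),c(2\epsilon))$ and $J(c(\delta),c(\delta+2\epsilon))$. Then, as $\epsilon,\delta\to0$,
\[
  \ell_1(\mu_x,\mu_y)=|v|_g\,\delta\left(1+\frac{\epsilon^2}{2}\,\frac{n}{(n+1)(n+2)}\,\Ric(v,v)+O(\epsilon^3+\epsilon^2\delta)\right).
\]
\end{theorem}

\begin{proof}
Replacing $(v,\epsilon,\delta)$ by $(v/|v|_g,|v|_g\epsilon,|v|_g\delta)$, we may assume that $|v|_g=1$.

Let $\nu$ be the measure whose density is the minimum of the densities of $\mu_g$ and $\mu_{T^*g}$, and let $1-m$ be its mass. Then $\nu\leq\mu_x$ and $T_\sharp\nu\leq\mu_y$. By Proposition~\ref{prop:tv} and \eqref{eq:close},
\begin{equation}\label{eq:mass}
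  m=\tfrac12\|\mu_g-\mu_{T^*g}\|=O(\epsilon^2\delta),
  \qquad
  \|\nu-\mu_\eta\|\leq m+\|\mu_g-\mu_\eta\|=O(\epsilon^2).
\end{equation}
We translate $\nu$ and couple the remaining mass independently, as in the usual maximal coupling:
\[
  \pi\coloneqq(\mathrm{Id},T)_\sharp\nu+\frac1m\,(\mu_x-\nu)\otimes(\mu_y-T_\sharp\nu).
\]
The second term has mass $m$, and is omitted if $m=0$. The measure $\pi$ is a coupling of $\mu_x$ and $\mu_y$, and it is concentrated on $\{p\leq q\}$ by \eqref{eq:crude}. The integral of $u(q)-u(p)$ is the same for all couplings, so Proposition~\ref{prop:steep} implies that
\begin{equation}\label{eq:squeeze}
  \int\tau(p,q)\diff\pi\leq\ell_1(\mu_x,\mu_y)\leq\int\bigl(u(q)-u(p)\bigr)\diff\pi.
\end{equation}
Let $f$ be either integrand. We apply the two estimates of Proposition~\ref{prop:cost} to the two parts of $\pi$, and then use \eqref{eq:mass} and the bound $Q=O(\epsilon^2)$ on $B$. This gives
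\begin{equation}\label{eq:both}
\begin{aligned}
  \int(f-\delta)\diff\pi
  &=\frac\delta2\int Q\diff\nu+O(\epsilon^2\delta^2)+O(m\epsilon)\\
  &=\frac\delta2\int Q\diff\mu_\eta+O(\epsilon^2\delta^2+\epsilon^3\delta).
\end{aligned}
\end{equation}

It remains to average $Q$ over the flat diamond. The mean of $Q$ on the sphere $|z|=r$ is $r^2\operatorname{tr}Q/(n-1)$, and for $r\leq\epsilon$ the fibre of $D_\eta$ over such a point $z$ has length $2(\epsilon-r)$. Therefore
\[
  \int Q\diff\mu_\eta
  =\frac{\operatorname{tr}Q}{n-1}\cdot
   \frac{\int_0^\epsilon r^{n}(\epsilon-r)\diff r}{\int_0^\epsilon r^{n-2}(\epsilon-r)\diff r}
  =\frac{n\,\epsilon^2}{(n+1)(n+2)}\,\Ric(v,v).
\]
By \eqref{eq:both}, both bounds in \eqref{eq:squeeze} have the asserted expansion.
\end{proof}

\begin{remark}
The expansion for slices in \cite{BL26} is stated with a minus sign before the Ricci term. The sign in Theorem~\ref{thm:main} can be checked directly on the anti-de Sitter metric $-\cosh^2z\diff t^2+\mathrm dz^2$ near the origin, where $\Ric(v,v)=1$ in our conventions. There $T$ is an isometry, so $T_\sharp\mu_x=\mu_y$ and $\ell_1(\mu_x,\mu_y)\geq\delta\int\cosh z\diff\mu_x>\delta$.
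\end{remark}

\end{document}
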